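# Existence, size and shape of vortex molecules in $N$-component Bose–Einstein condensates

Claude

*Autonomous unpublished manuscript*

**Abstract.** Vortex $N$-omers, bound states of $N$ fractional vortices in coherently coupled $N$-component Bose–Einstein condensates (BECs), have been found numerically for small $N$. We prove that at weak Rabi coupling they exist as minimizers of the Gross–Pitaevskii energy in the plane. This holds for every $N$, every connected graph of Rabi couplings, and the whole repulsive miscible range $0<\tilde g<g$. Each component has exactly one vortex. The bond lengths scale as the inverse fourth root of the Rabi coupling, and the limiting shape minimizes an explicit energy of $N$ points with inverse-square repulsion and harmonic springs. Every strict local minimum of that energy also gives a stable molecule. We deduce the sizes of dimers and trimers, the existence of twisted tetramers and of captured vortices, and a formula for Rabi couplings that produce any prescribed shape.

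## 1 Introduction

In a mixture of $N$ condensates, a vortex may wind in a single component and then carries a fraction of the circulation quantum. A Rabi coupling locks the relative phases of the components [1], so that these fractional vortices must combine into molecules. Kasamatsu, Tsubota and Ueda found the vortex dimer [2], and Eto and Nitta found trimers and larger molecules [3, 4]. Nitta, Eto and Cipriani [5] describe the resulting picture. Molecules are labeled by the graph of nonzero Rabi couplings, numerical solutions exist for all connected graphs with $N\le5$, and the shape responds to the couplings. They also report metastable twisted molecules and the capture of one molecule by another.

The two forces involved have been computed from trial functions. Vortices in different components at distance $d$ repel with an energy proportional to $d^{-2}\log d$ [6]. A weak Rabi coupling attracts them with an energy proportional to $d^2$ times a logarithm that depends on a cutoff [7]. Bound states and their motion were studied further in [8–10]. On the mathematical side, Alama, Bronsard and Mironescu treated two components without Rabi coupling. They analyzed a single fractional vortex [11] and showed that the symmetric integer vortex is not minimizing when the components repel [12]. We know of no published proof that the molecules exist, and of no law for the shape of a general $N$-omer.

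Here we give both, for all $N$ and all connected graphs, at weak Rabi coupling. The main new tool is a pointwise inequality that splits any configuration of $N$ fractional vortices into $N$ one-vortex configurations without raising the energy (Lemma 5). It shows that a state of low energy consists of well separated, nearly optimal vortices. This lets us derive the forces of [6, 7] with error bounds and without an ansatz. We need neither the uniqueness nor the radial symmetry of a single fractional vortex.

## 2 $N$-component BECs

### 2.1 The model and the main result

We consider the Gross–Pitaevskii (GP) energy density of [5] in the infinite plane, without trap or rotation:
$$
\frac{\hbar^2}{2m}\sum_j|\nabla\Psi_j|^2+\frac12\sum_{i,j}g_{ij}|\Psi_i|^2|\Psi_j|^2-\mu\sum_j|\Psi_j|^2-\sum_{i,j}\omega_{ij}\Psi_i^*\Psi_j .\tag{1}
$$
Here $N\ge2$, $\mu>0$, $g_{ii}=g$, and $g_{ij}=\tilde g$ for $i\ne j$, with $0<\delta:=\tilde g/g<1$. The Rabi couplings satisfy $\omega_{ij}=\omega_{ji}\ge0$ and $\omega_{ii}=0$. The *Rabi graph* has an edge $ij$ whenever $\omega_{ij}>0$.

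Let $v_0^2=\mu/(g+(N-1)\tilde g)$. We measure $\Psi$ in units of $v_0$ and lengths in units of $\hbar/\sqrt{2mgv_0^2}$. We write $\omega_{ij}=\varepsilon w_{ij}gv_0^2$, with $w_{ij}$ fixed and $\varepsilon$ small. Put
$$
G=(1-\delta)I+\delta\,\mathbf 1\mathbf 1^T,\qquad \lambda=1+(N-1)\delta,\qquad b=-(G^{-1})_{12}=\frac{\delta}{(1-\delta)\lambda}>0 .
$$
By the implicit function theorem there is a uniform stationary state with amplitudes $v_j=1+O(\varepsilon)$. Set $\Psi_j=v_ju_j$ and $n_j=|u_j|^2-1$. After subtraction of a constant, (1) becomes
$$
e_\varepsilon(u)=\sum_jv_j^2|\nabla u_j|^2+\frac12\sum_{i,j}G_{ij}v_i^2v_j^2n_in_j+\varepsilon\sum_{i<j}w_{ij}v_iv_j|u_i-u_j|^2 .\tag{2}
$$
In particular $e_0(u)=|\nabla u|^2+\frac12n\cdot Gn$. We write $\rho=(|u_1|,\dots,|u_N|)$ and identify $\mathbb R^2$ with $\mathbb C$.

We consider Lipschitz maps $\mathbb R^2\to\mathbb C^N$ for which $n\to0$ at infinity. Such a map is an *$N$-omer* if every component has winding number one at infinity. It is a *$k$-monomer* if component $k$ has winding number one and the others are real and nonnegative. The energy of an $N$-omer is
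$$
E_\varepsilon(u)=\lim_{L\to\infty}\Big[\int_{B_L}e_\varepsilon(u)-2\pi\sum_jv_j^2\log L\Big].\tag{3}
$$
For a monomer $A$ we set $E_0(A)=\lim_{L\to\infty}[\int_{B_L}e_0(A)-2\pi\log L]$. We denote the infimum of this quantity by $\gamma$.

We call an $N$-omer $u$ of finite energy *stable* if $E_\varepsilon(u')\ge E_\varepsilon(u)$ for every $N$-omer $u'$ with $\|u'-u\|_\infty\le1/4$. A stable $N$-omer solves the stationary GP equations.

Finally, define
$$
R=\varepsilon^{-1/4},\qquad \ell=\log R,\qquad \tau=\pi\ell R^{-2},
$$
and, on $\mathbb C^N$ modulo translations,
$$
W(z)=\sum_{i<j}\Big(\frac{4b}{|z_i-z_j|^2}+w_{ij}|z_i-z_j|^2\Big)\in(0,\infty].\tag{4}
$$
Energies of this kind are familiar from force-directed graph drawing [13].

**Theorem.** *Fix $N$, $\delta$ and $(w_{ij})$.*

*(a) Suppose that the Rabi graph is connected, and let $W_*=\min W$. For all sufficiently small $\varepsilon>0$, the energy $E_\varepsilon$ attains its minimum over all $N$-omers. In every minimizer, each $u_k$ has exactly one zero $a_k$, this zero is nondegenerate, and*
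$$
E_\varepsilon(u)=N\gamma+\tau\big(W_*+O(\ell^{-1/2})\big),\qquad W(a/R)=W_*+O(\ell^{-1/2}).\tag{5}
$$

*(b) For an arbitrary Rabi graph, let $U$ be a bounded open set of configurations with $W_*:=\inf_UW<\inf_{\partial U}W$. For all sufficiently small $\varepsilon>0$ there is a stable $N$-omer in which each $u_k$ has exactly one zero $a_k$. These zeros are nondegenerate, $a/R\in U$, and (5) holds.*

By compactness, (5) implies that $a/R$ approaches the set of minimizers of $W$, or of $W|_U$, as $\varepsilon\to0$. The proof is completed in Section 4.2.

### 2.2 Basic estimates

Constants $c,C>0$ may depend on $N,\delta,w$ and on stated Lipschitz and energy bounds. They never depend on $\varepsilon$.

Let $f=\sqrt p\,e^{i\vartheta}$ have modulus at least $1/2$ and nonzero winding number on a circle of radius $r$. We have $p|\nabla\vartheta|^2\ge2|\nabla\vartheta|/r-1/(pr^2)$ and $1/p\le1+4|p-1|$. Hence, for each $c>0$,
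$$
\int_{\partial B_r}\big(p|\nabla\vartheta|^2+c(p-1)^2\big)\ge\frac{2\pi}r-\frac{C_c}{r^3}.\tag{6}
$$
It follows that the limits defining the energies exist in $(-\infty,\infty]$. They do not depend on the center of $B_L$, because $e_\varepsilon\ge0$.

If $\vartheta=\theta+\varphi$ in polar coordinates, with $\varphi$ single valued, then
$$
p|\nabla\vartheta|^2=\frac1{r^2}+\frac{2\partial_\theta\varphi}{r^2}+\frac{p-1}{r^2}(1+2\partial_\theta\varphi)+p|\nabla\varphi|^2 .\tag{7}
$$
The second term has zero mean on circles. By Young's inequality, finite energy therefore implies that $\nabla\varphi$, $\nabla\sqrt p$ and $p-1$ are square integrable near infinity.

We use one result of Ginzburg–Landau theory [14, Ch. V]. If $f\in H^1(B_L;\mathbb C)$, $L\ge1$, and $f=e^{i\theta}$ on $\partial B_L$, then
$$\int_{B_L}\big(|\nabla f|^2+c(|f|^2-1)^2\big)\ge2\pi\log L-C_c.$$
Consequently, every component $f$ with winding number one satisfies
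$$
\lim_{L\to\infty}\Big[\int_{B_L}\big(|\nabla f|^2+c(|f|^2-1)^2\big)-2\pi\log L\Big]\ge-C_c .\tag{8}
$$
Indeed, if the limit is finite, we can interpolate $|f|$ to $1$ and $\varphi$ to its mean on $L<r<2L$. By (7) and Poincaré's inequality this costs $o(1)$. In particular, $\gamma$ is finite.

Following [15], we apply (8) with only part of the potential energy. An upper bound on the energy then bounds $\int|n|^2$, the Rabi energy, and the absolute value of the renormalized kinetic energy of each component. Since $v_j=1+O(\varepsilon)$, we obtain
$$
|E_\varepsilon(u)-E_0(u)-\varepsilon J(u)|\le C\varepsilon,\qquad J(u)=\sum_{i<j}w_{ij}\int|u_i-u_j|^2,\tag{9}
$$
whenever $E_\varepsilon(u)$ or $E_0(u)+\varepsilon J(u)$ is at most $N\gamma+1$.

We also use the elementary implication
$$
|\nabla f|\le C,\quad\int_\Omega f^2\le y\le C\quad\Longrightarrow\quad\sup_\Omega|f|\le Cy^{1/4}.\tag{10}
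$$
Here $\Omega$ is the plane or the exterior of well separated discs.

The first lemma reduces the problem to uniformly Lipschitz maps. Let $\Pi$ be the radial projection onto the ball $\{|\Psi|^2\le2N\}$. We regard it as acting on $u$ through $\Psi_j=v_ju_j$.

**Lemma 1.** *There is $K_0$ with the following property. For small $\varepsilon$, every $N$-omer $u$ of finite energy has an associated $K_0$-Lipschitz $N$-omer $\mathcal Tu=\Pi\mathcal Tu$ such that*
$$
E_\varepsilon(\mathcal Tu)+\|\mathcal Tu-\Pi u\|_2^2\le E_\varepsilon(\Pi u)\le E_\varepsilon(u).
$$
*The last inequality is strict unless $\Pi u=u$. The same holds for monomers at $\varepsilon=0$.*

*Proof.* Write $e_\varepsilon=|\nabla\Psi|^2+V(\Psi)$ and $V'=\partial V/\partial\Psi^*$. For $|\Psi|^2\ge2N$,
$$\Psi^*\cdot V'\ge\frac\lambda N|\Psi|^4-(\lambda+C\varepsilon)|\Psi|^2>0.$$
This gives the assertions about $\Pi$. It also shows that $\Phi\mapsto\Phi-V'(\Phi)/\kappa$ maps the ball into itself for a large constant $\kappa$.

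Put $\Phi=\Pi\Psi$ and
$$\mathcal T\Psi=(\kappa-\Delta)^{-1}(\kappa\Phi-V'(\Phi)).$$
The kernel of $\kappa(\kappa-\Delta)^{-1}$ is a probability density with integrable gradient. Thus $\mathcal T\Psi$ stays in the ball and has a uniform Lipschitz constant. At $\varepsilon=0$, nonnegative components remain nonnegative.

The difference $\zeta=\mathcal T\Psi-\Phi$ solves $(\kappa-\Delta)\zeta=\Delta\Phi-V'(\Phi)$. The right side lies in $H^{-1}$. Indeed, $|V'|^2\le CV$ on the ball, and near infinity a winding component satisfies $\nabla\Phi_j-i\Phi_j\nabla\theta\in L^2$ and $\operatorname{div}(\Phi_j\nabla\theta)\in L^2$. Hence $\zeta\in H^1$. Being Lipschitz, $\zeta$ tends to zero at infinity, so the winding numbers are preserved.

We expand the energy and integrate by parts against a radial cutoff. The cutoff term vanishes in the limit because $\partial_r\Phi,\zeta\in L^2$. If $\kappa$ exceeds the norm of the Hessian of $V$ on the ball, the change in energy is at most
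$$
2\operatorname{Re}\langle-\Delta\Phi+V'(\Phi),\zeta\rangle+\|\nabla\zeta\|_2^2+\kappa\|\zeta\|_2^2=-\|\nabla\zeta\|_2^2-\kappa\|\zeta\|_2^2.\qquad\square
$$

## 3 Fractional vortices

In this section the Rabi couplings are switched off, and $K$ is any fixed Lipschitz bound.

### 3.1 A single fractional vortex

By symmetry it suffices to treat $1$-monomers. We show that those of nearly minimal energy have a single core and a small tail.

**Lemma 2.** *Let $A^m$ be $K$-Lipschitz monomers with $E_0(A^m)\to\gamma$. After translations, a subsequence converges locally uniformly to a monomer $A$ with $E_0(A)=\gamma$. Along it, $n^m\to n$ uniformly in the plane.*

*Proof.* We use a simple form of the growing-annuli argument [16]. Since $\int|n^m|^2\le C$, the set $\{|A_1^m|\le1/2\}$ is covered by boundedly many unit discs. Along a subsequence it is therefore covered by a fixed number of discs $B(x_i^m,r_0)$ whose mutual distances tend to infinity. The winding numbers around these discs sum to one. We claim that, for large $m$, only one of them is nonzero.

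Remove from $(r_0,L)$ all intervals $[\frac14|x_i^m-x_j^m|,\,4|x_i^m-x_j^m|]$ with $i\neq j$. There remain boundedly many intervals, of total logarithmic length at least $\log L-C$. For each remaining interval $(s,t)$, every mutual distance is at most $s/4$ or at least $4t$, so the centers form clusters. Take the annulus with radii $s,t$ about one center in each cluster.

All these annuli are mutually disjoint and avoid the discs. For each interval, at least one annulus has nonzero winding number. If the claim fails, at least two do for the first interval. Then (6) gives
$$E_0(A^m)\ge2\pi\log\min_{i\ne j}|x_i^m-x_j^m|-C,$$
which is impossible for large $m$.

Translate the center with winding number one to the origin. Then (6) applies for all $r\ge r_0$, except on a set of radii of bounded length that escapes to infinity. For fixed $L\ge r_0$,
$$
E_0(A^m)\ge\int_{B_L}e_0(A^m)-2\pi\log L-\frac C{L^2}+c\int_{r>L}|n^m|^2-o(1).
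$$
A subsequence converges locally uniformly to a Lipschitz map $A$ with $n\in L^2$, and $A$ is a monomer. Let $m\to\infty$ and then $L\to\infty$. We obtain $E_0(A)=\gamma$ and $\lim_L\limsup_m\int_{r>L}|n^m|^2=0$. Hence $n^m\to n$ in $L^2$, and uniformly by (10). $\square$

Together with Lemma 1, this shows that a minimizing monomer exists.

**Lemma 3.** *There are $X_0,L_0,C>0$ with the following property. Let $A$ be a $K$-Lipschitz monomer with $E_0(A)\le\gamma+X$, where $0\le X\le X_0$. Use polar coordinates about any zero of $A_1$. Then $|n|\le1/2$ and $A_1=\rho_1e^{i(\theta+\varphi)}$ for $r\ge L_0$, and*
$$
\int_{r>L}\big(|\nabla\varphi|^2+|\nabla\rho|^2+|n|^2\big)\le C(L^{-2}+X),\qquad L\ge L_0 .\tag{11}
$$

*Proof.* By Lemma 2 and an argument by contradiction, we can choose $X_0$ and $L_0$ so that $\sup_{r\ge L_0}|n|$ is as small as we wish.

Put $n^*=-G^{-1}\mathbf e_1/r^2$ and $\nu=n-n^*$, where $\mathbf e_j$ is the $j$-th unit vector. Complete the square in (7). Up to a fixed function of $r$ and a term of zero mean on circles, $e_0(A)$ equals
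$$
|\nabla\rho|^2+(1+n_1)|\nabla\varphi|^2+\frac{2\nu_1\partial_\theta\varphi}{r^2}+\frac12\nu\cdot G\nu .\tag{12}
$$
Define
$$y(L)^2=\int_{r>L}\big(|\nabla\rho|^2+|\nabla\varphi|^2+|\nu|^2\big),\qquad \eta(L)=L^{-1}+\sup_{r\ge L}|n|.$$
The expression (12) is comparable to the integrand of $y^2$, so $y(L_0)\le C$.

We compare $A$ with a map that differs from it only in $r>L$. Replace $\varphi$ by the bounded harmonic function $\tilde\varphi$ with the same boundary values. Replace $n$ by $n^*+\chi\nu$, where $\chi$ decreases from $1$ at $r=L$ to $0$ at $r=2L$, with $|\nabla\chi|\le C/L$. Mollification near $r=L$ shows that the new map has energy at least $\gamma$.

Its amplitudes satisfy
$$
|\nabla\tilde\rho|\le(1+C\eta)\chi|\nabla\rho|+Cr^{-3}+C|\nu|/L .
$$
For both maps, the terms $n_1|\nabla\varphi|^2$ and $2\nu_1\partial_\theta\varphi/r^2$ integrate to $O(\eta y^2)$. Moreover, $\nabla\tilde\varphi$ is orthogonal to $\nabla(\varphi-\tilde\varphi)$ in $L^2(r>L)$. The comparison therefore gives
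$$
\int_{r>L}|\nabla(\varphi-\tilde\varphi)|^2+c\int_{r>2L}\big(|\nabla\rho|^2+|\nu|^2\big)\le X+C\eta(L) y(L)^2+CL^{-3}.
$$
By Fourier series, $\|\nabla\tilde\varphi\|_{L^2(r>2L)}\le\frac12\|\nabla\tilde\varphi\|_{L^2(r>L)}\le\frac12y(L)$. Hence
$$
y(2L)\le\Big(\frac12+C\eta(L)^{1/2}\Big)y(L)+C\sqrt X+CL^{-3/2},\tag{13}
$$
where $C$ does not depend on $L_0$.

Choose $X_0,L_0$ so that the bracket is at most $2^{-9/10}$. Iteration gives $y(L)\le C(L^{-9/10}+\sqrt X)$. By (10), $\eta(L)\le C(L^{-9/10}+\sqrt X)^{1/2}$. Inserting both bounds in (13), we find
$$y(2L)\le\tfrac12y(L)+C(L^{-9/8}+\sqrt X).$$
A second iteration gives $y(L)\le C(L^{-1}+\sqrt X)$, which implies (11). $\square$

**Lemma 4.** *Let $A$ be a minimizing monomer. Then:*

*(i) $|A|^2<N$ everywhere.*

*(ii) After a constant phase rotation, $|\varphi|\le Cr^{-3/4}$ for $r\ge L_0$.*

*(iii) $A_1$ has exactly one zero, and it is nondegenerate.*

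*Proof.* Replacing a non-winding component by its modulus does not raise the energy. Hence $A$ is minimizing under all smooth compactly supported variations. It solves $\Delta A_j=(Gn)_jA_j$ and is real analytic.

(i) The function $D=N-|A|^2$ tends to zero at infinity and satisfies
$$-\tfrac12\Delta D+\lambda D=|\nabla A|^2+n\cdot Gn.$$
The strong maximum principle gives $D>0$.

(ii) Apply Morrey's inequality with exponent $s=16/7$ on $L<r<2L$. Since $\nabla\varphi$ is bounded, (11) with $X=0$ bounds the oscillation of $\varphi$ there by $CL^{1-2/s}L^{-2/s}=CL^{-3/4}$. Now sum over dyadic annuli.

(iii) We adapt the nodal-set method of Bauman, Carlson and Phillips [17]. By (ii),
$$f_\alpha:=\operatorname{Re}(e^{i\alpha}A_1)=\cos(\theta+\alpha)+o(1)\quad\text{at infinity}.$$
So there are exactly two nodal domains on which $f_\alpha$ does not tend to zero at infinity. Suppose there were a third nodal domain. Reversing the sign of $f_\alpha$ on it, while keeping $\operatorname{Im}(e^{i\alpha}A_1)$, would preserve the energy density and the winding number. This would give a second analytic minimizer that agrees with $A$ on an open set, which is impossible. Thus $\{f_\alpha>0\}$ and $\{f_\alpha<0\}$ are connected.

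Since $\Delta f_\alpha=(Gn)_1f_\alpha$, the leading Taylor term of $f_\alpha$ at a zero is harmonic. If its degree were at least two, there would be four short rays from that zero on which the signs alternate. Joining the two positive rays inside $\{f_\alpha>0\}$ would separate the two negative ones, a contradiction. So $\nabla f_\alpha\ne0$ on the nodal set, for every $\alpha$. In particular, all zeros of $A_1$ are nondegenerate.

The nodal set of $f_\alpha$ is smooth and unbounded, and its complement has two components. It is therefore a single unbounded curve. Orient it by $\nabla^\perp f_\alpha$. Two distinct zeros of $A_1$ would lie on this curve for every $\alpha$. Their order along it is locally constant in $\alpha$, by continuous dependence for the flow of $\nabla^\perp f_\alpha$. But $\alpha\mapsto\alpha+\pi$ reverses the order. Hence there is at most one zero, and the winding number forces one. $\square$

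### 3.2 Splitting into fractional vortices

We now show that an $N$-omer costs at least as much as $N$ separate monomers. The difficulty is that each component fills the cores of the vortices in the other components. This filling must be shared among the $N$ monomers without creating gradient energy.

**Lemma 5.** *Let $u$ be an $N$-omer with $|u|^2\le N$. There are $k$-monomers $A^k$, $k=1,\dots,N$, with $A^k_k=c_ku_k$ for functions $0<c_k\le1$, such that the following holds. The functions $D_k=N-|A^k|^2$ are nonnegative and sum to $N-|u|^2$. We have $c_k=1$ wherever $D_k>0$. Almost everywhere,*
$$
\sum_k|\nabla A^k|^2\le|\nabla u|^2,\qquad\sum_ke_0(A^k)+\delta\sum_{k<l}D_kD_l\le e_0(u).\tag{14}
$$

*Proof.* Put $p_j=|u_j|^2$. Let $h$ be the largest number with $\sum_j\max(p_j,h)=N$. Equivalently,
$$h=\min_{\emptyset\ne I\subset\{1,\dots,N\}}\frac1{|I|}\Big(N-\sum_{j\notin I}p_j\Big).$$
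Thus $h$ is Lipschitz and $\min_jp_j\le h\le1$. Define
$$
S_k=\sum_j\max(p_j,p_k),\qquad c_k^2=\frac N{\max(N,S_k)},\qquad P_k=c_k^2p_k,
$$
$$
A^k_k=c_ku_k,\qquad A^k_j=\Big(\frac{N-\max(P_k,h)}{N-1}\Big)^{1/2}\quad(j\ne k).
$$
If $p_k\le h$, then $S_k\le N$ and $P_k=p_k$. If $p_k>h$, then $S_k>N$ and
$$P_k=\frac N{\sum_j\max(p_j/p_k,1)}\in[h,1].$$
Hence $A^k$ is a $k$-monomer and $D_k=(h-p_k)_+$. This proves everything except (14).

It suffices to prove (14) almost everywhere on each set where, after relabeling,
$$p_1\le\dots\le p_q\le h<p_{q+1}\le\dots\le p_N,\qquad q\ge1.$$

*Gradient terms.* The phase gradient terms do not increase, since $P_k\le p_k$. For $k\le q$ we have $A_k^k=u_k$. If $q=N$, then $h=1$ and no other gradient terms occur. Let $q<N$, and put $T_k=\sum_{j\ge k}p_j$. We use $4|\nabla\sqrt p|^2=|\nabla p|^2/p$ and omit the common factor $4$.

Since $qh=N-T_{q+1}$, the non-winding components of $A^1,\dots,A^q$ contribute
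$$
\frac{q|\nabla h|^2}{N-h}=\frac{|\nabla T_{q+1}|^2}{q(N-h)}\le\frac{|\nabla T_{q+1}|^2}{T_{q+1}} .\tag{15}
$$
For $q<k<N$ put $s=p_k/T_k\in(0,1)$. Then
$$S_k=T_k(1+(k-1)s)\ge N,\qquad P_k=\frac{Ns}{1+(k-1)s}.$$
Since $k\ge2$, the amplitudes of $A^k$ contribute
$$
\begin{aligned}
\frac{N|\nabla P_k|^2}{P_k(N-P_k)}&=\frac{N|\nabla s|^2}{(1+(k-1)s)^2\,s\,(1+(k-2)s)}\\
&\le\frac{T_k|\nabla s|^2}{s(1-s)}=\frac{|\nabla p_k|^2}{p_k}+\frac{|\nabla T_{k+1}|^2}{T_{k+1}}-\frac{|\nabla T_k|^2}{T_k}.
\end{aligned}\tag{16}
$$
The last equality is the usual chain rule for Fisher information. The amplitudes of $A^N$ contribute nothing, because $P_N=1$. The right sides of (15) and (16) telescope to $\sum_{k>q}|\nabla p_k|^2/p_k$. This proves the first inequality in (14).

*Potential terms.* We have
$$n\cdot Gn=(1-\delta)|n|^2+\delta\Big(\sum_kD_k\Big)^2,\qquad n^k\cdot Gn^k=(1-\delta)|n^k|^2+\delta D_k^2,$$
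where $n^k_j=|A^k_j|^2-1$. It therefore remains to show that $\sum_k|n^k|^2\le|n|^2$.

Put $x_j=\max(p_j,h)-1$, so that $\sum_jx_j=0$. Put $y_k=N^{-1}\sum_j(x_j-x_k)_+$. For $k\le q$ we have $y_k=1-h=-x_k$ and
$$|n^k|^2=n_k^2+\frac{y_k^2}{N-1}.$$
For $k>q$ we have $x_k=n_k$ and $1-P_k=Ny_k/S_k\le y_k$, so
$$|n^k|^2\le\frac{N}{N-1}y_k^2.$$
By the Cauchy–Schwarz inequality,
$$
\sum_k|n^k|^2-|n|^2\le\frac N{N-1}|y|^2-|x|^2\le\frac1N\sum_{k<j}(x_j-x_k)^2-|x|^2=0.\qquad\square
$$

We record the consequences for states of low energy. Suppose that
$$
u\text{ is a $K$-Lipschitz $N$-omer},\qquad|u|^2\le N,\qquad E_0(u)\le N\gamma+X,\tag{17}
$$
with $X$ small. Choose any zero $a_k$ of each $u_k$, and put
$$r_k=|x-a_k|,\qquad d=\min_{i\ne j}|a_i-a_j|.$$
Integration of (14) gives
$$
\sum_k\big(E_0(A^k)-\gamma\big)+\delta\sum_{k<l}\int D_kD_l\le X .\tag{18}
$$
So Lemma 3 applies to each $A^k$. For $r_k\ge L_0$ we have $|u_k|\ge1/2$, and the phase of $u_k$ is $\theta_k=\arg(x-a_k)+\varphi_k$. Moreover,
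$$
\int_{r_k>L}\big(|\nabla\varphi_k|^2+|n^k|^2\big)\le C(L^{-2}+X),\qquad n_k\ge-|n^k|,\qquad|n|\le C\sum_k|n^k| .\tag{19}
$$
The last two bounds follow from $p_k\ge P_k$ and $\sum_jn_j\le0$. Applying (6) to $u_k$ about $a_k$ also gives
$$
\int\big(|\nabla\rho|^2+|n|^2\big)\le C .\tag{20}
$$

Finally,
$$
d\to\infty\quad\text{as }X\to0,\text{ uniformly under (17).}\tag{21}
$$
Otherwise some $|a_k-a_l|$ would stay bounded along a sequence with $X\to0$. By Lemma 2, a subsequence of $A^k$ and $A^l$ would converge to minimizing monomers after one common translation. By Lemma 4(i), $\int D_kD_l$ would stay bounded away from zero, contradicting (18).

### 3.3 Repulsion between fractional vortices

For points $a_1,\dots,a_N$ with large minimal distance $d$, and for small $X\ge0$, put
$$
Y=d^{-2}+X,\qquad \mathcal I(a)=4\pi b\log d\sum_{i<j}|a_i-a_j|^{-2}.
$$

**Lemma 6.** *(i) Under (17), with $a_k$ a zero of $u_k$,*
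$$E_0(u)\ge N\gamma+\mathcal I(a)-C\big(d^{-1}Y^{1/2}+Y^{5/4}\big).$$

*(ii) Fix a minimizing monomer. For any points $a_k$ with $d$ large, there is an $N$-omer $u$ with*
$$E_0(u)\le N\gamma+\mathcal I(a)+Cd^{-2}.$$
*Its component $u_k$ vanishes at $a_k$ and has the phase of that monomer centered at $a_k$. All its moduli equal $1$ outside the discs $\Omega_k=B(a_k,d/4)$. Its Lipschitz constant is bounded independently of $a$, and $|u|^2\le N+Cd^{-2}$.*

*Proof.* Let $0\le\chi_k\le1$ be a cutoff that equals $1$ on $B(a_k,d/8)$ and vanishes outside $\Omega_k$, with $|\nabla\chi_k|\le C/d$. For (ii) we set $X=0$. We start from copies of the minimizing monomer, with winding component $k$ and zero at $a_k$.

*Truncation.* We keep the phases and replace $n$ by $\chi n$. Here $\chi=\sum_k\chi_k$ for the $N$-omer in (i), and $\chi=\chi_k$ for the $k$-th monomer in (ii). On the set $\{\chi\ne1\}$, (10), (11) and (19) give
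$$\int|n|^2\le CY,\qquad \sup|n|\le CY^{1/4}.$$

The potential energy does not increase. Since $\chi^2/(1+\chi n_j)\le1/(1+n_j)$, the term $\int|\nabla\rho|^2$ increases by at most
$$C\int_{\chi\neq1}\big(d^{-1}|n||\nabla\rho|+d^{-2}|n|^2\big)\le Cd^{-1}Y^{1/2}.$$
Each phase term increases by at most
$$2\int_{\chi\ne1}|n|\big(r_k^{-2}+|\nabla\varphi_k|^2\big)\le C\big(d^{-1}Y^{1/2}+Y^{5/4}\big).$$
Thus truncation stays within the stated errors, and it preserves (20).

*Change of background.* On $\Omega_k$ define the vector
$$
\beta^k=-\chi_k\sum_{l\ne k}\frac{G^{-1}\mathbf e_l}{r_l^2},\qquad|\beta^k|\le Cd^{-2},\qquad|\nabla\beta^k|\le Cd^{-3}.
$$
It is the shift of the densities caused by the flow of the other vortices.

We link a truncated $N$-omer $\hat u$ to truncated monomers $\hat A^1,\dots,\hat A^N$ by two conditions. The functions $\hat u_k$ and $\hat A^k_k$ have the same phase, and
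$$|\hat u_j|^2=(1+\beta_j^k)|\hat A_j^k|^2\quad\text{on }\Omega_k,\text{ for all }j,k.$$
In (i) these conditions define the $\hat A^k$. In (ii) they define $\hat u$.

The difference $e_0(\hat u)-\sum_le_0(\hat A^l)$ vanishes outside the discs. On $\Omega_k$, write $\beta=\beta^k$. Let $n$ and $n'$ be the density deviations of $\hat A^k$ and $\hat u$, so that $n_j'=n_j+\beta_j+\beta_jn_j$. There the difference equals
$$
\sum_j\Big(\beta_j|\nabla\hat A^k_j|^2+\frac12\nabla\beta_j\cdot\nabla n_j\Big)+\sum_{l\ne k}n_l'|\nabla\theta_l|^2+n'\cdot G\beta+O\big(d^{-2}|n|^2+d^{-4}\big).
$$
By (20) and the definition of $\beta$, its integral is
$$
\int_{\Omega_k}\beta_k|\nabla\hat A^k_k|^2+\sum_{l\ne k}\int_{\Omega_k}n_l'\Big(|\nabla\theta_l|^2-\frac{\chi_k}{r_l^2}\Big)+O(d^{-2}).\tag{22}
$$

Consider the first integral. By (7), (20) and the tail bound for $\varphi_k$, summed over dyadic annuli,
$$
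\int_{\Omega_k}\Big||\nabla\hat A_k^k|^2-r_k^{-2}\mathbf 1_{r_k>L_0}\Big|\le C\big(1+\sqrt X\log d\big).
$$
Also $\beta_k(x)=b\sum_{l\ne k}|a_k-a_l|^{-2}+O(r_kd^{-3})$. Hence the first integral is
$$2\pi b\log d\sum_{l\ne k}|a_k-a_l|^{-2}+O(d^{-1}Y^{1/2}).$$

In the second integral, the bracket equals
$$(1-\chi_k)r_l^{-2}+O(d^{-1}|\nabla\varphi_l|)+|\nabla\varphi_l|^2.$$
By Cauchy–Schwarz, the first two terms contribute $O(d^{-1}Y^{1/2})$. Summing (22) over $k$, we obtain
$$
E_0(\hat u)-\sum_kE_0(\hat A^k)=\mathcal I(a)+\sum_{k\ne l}\int_{\Omega_k}n_l'|\nabla\varphi_l|^2+O(d^{-1}Y^{1/2}).\tag{23}
$$

In (i), $E_0(\hat A^k)\ge\gamma$. By (10) and (19), $n_l'\ge-CY^{1/4}$ on $\Omega_k$ for $l\neq k$. So the sum of integrals in (23) is at least $-CY^{5/4}$. In (ii), that sum is $O(d^{-2})$ by (11). The other properties in (ii) follow from the construction and Lemma 4(i). $\square$

## 4 Vortex molecules

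We now switch on the Rabi couplings.

### 4.1 The energy of a molecule

**Proposition 7.** *Fix $z$ with $W(z)<\infty$. For small $\varepsilon$ there is an $N$-omer $u=\Pi u$ with $u_k(Rz_k)=0$ and*
$$E_\varepsilon(u)\le N\gamma+\tau\big(W(z)+C\ell^{-1/2}\big).$$
*Its Lipschitz constant is bounded independently of $\varepsilon$.*

*Proof.* Apply Lemma 6(ii) with $a=Rz$, normalizing the monomer as in Lemma 4(ii). Here $\log d=\ell+O(1)$. For $r=|x|\ge CR$ we have $u_k=e^{i(\theta+\psi_k)}$, where
$$
\psi_k=-\operatorname{Im}(a_k/x)+O\big(R^2r^{-2}+r^{-3/4}\big),\qquad\int_{r>R^2}|\nabla\psi_k|^2\le CR^{-2}.
$$
Cut $\psi_k$ off to zero between $r=R^2$ and $r=2R^2$. By (7), this costs $O(R^{-2})$ in $E_0$. All components then agree for $r\ge2R^2$.

Since
$$
\int_{s<r<t}|\operatorname{Im}(a/x)|^2=\pi|a|^2\log(t/s),\tag{24}
$$
we obtain
$$\int|u_i-u_j|^2\le\pi R^2\ell\,|z_i-z_j|^2+CR^2\ell^{1/2}.$$
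The claim follows from (9) and $\varepsilon R^2=R^{-2}$. $\square$

**Proposition 8.** *Given $K$ and $M>0$, there are $L_0$ and $C$ such that the following holds for small $\varepsilon$. Let $u$ be a $K$-Lipschitz $N$-omer with $E_\varepsilon(u)\le N\gamma+M\tau$, and let $a_k$ be any zero of $u_k$. Then $|u_k|\ge1/2$ for $|x-a_k|\ge L_0$, and*
$$
E_\varepsilon(u)\ge N\gamma+\tau\big(W(a/R)-C\ell^{-1/2}\big).\tag{25}
$$
*If $u$ solves the GP equations, then $a_k$ is the only zero of $u_k$, and it is nondegenerate.*

*Proof.* Let $\tilde u$ be the radial projection of $u$ onto $\{|u|^2\le N\}$. It has the same zeros and phases as $u$. The projection does not increase $J$. Nor does it increase $E_0$, because
$$n\cdot Gn=(1-\delta)\sum_j(p_j-\bar p)^2+\lambda N(\bar p-1)^2,\qquad \bar p=|u|^2/N.$$
By (9), $\tilde u$ satisfies (17) with $X=(M+1)\tau$. This gives the bound on $|u_k|$. By (21), $d$ is as large as we wish when $\varepsilon$ is small.

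*The Rabi energy.* Fix $i\ne j$ and put the origin at $a_i$. Let $s=|a_j|\ge d$, and consider the annulus
$$2s<r<L,\qquad L=sR\ell^{-1/2}.$$
On it, (10) and (19) give
$$
|\tilde u_i-\tilde u_j|^2\ge(1-CY^{1/4})\,|e^{i(\theta_j-\theta_i)}-1|^2 .
$$
With $\psi=\varphi_j-\varphi_i$, we have
$$
e^{i(\theta_j-\theta_i)}=e^{i\psi}\big(1-i\operatorname{Im}(a_j/x)+O(s^2/r^2)\big),
$$
where the bracket has modulus one.

Replacing $\psi$ by its mean on each circle changes this function by at most $\|r\nabla\psi\|_2$ in $L^2$, by Wirtinger's inequality. Subtracting the mean on each circle does not increase $L^2$ norms, and it removes the constant $1$. Thus (24) gives, on the annulus,
$$
\|e^{i(\theta_j-\theta_i)}-1\|_2\ge s\sqrt{\pi\log(L/2s)}-Cs-\|r\nabla\psi\|_2 .
$$
Summing (19) over dyadic annuli yields
$$\|r\nabla\psi\|_2^2\le C(\ell+L^2X)\le C(\ell+s^2).$$
Since $\log(L/2s)=\ell-O(\log\ell)$, we conclude that
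$$
\varepsilon J(\tilde u)\ge\big(1-C\ell^{-1/2}-Cd^{-1/2}\big)\,\tau\sum_{i<j}w_{ij}\frac{|a_i-a_j|^2}{R^2}.\tag{26}
$$

*The total energy.* The error in Lemma 6(i) is at most $C(d^{-2}+\tau)$. That lemma therefore gives $d^{-2}\log d\le CR^{-2}\log R$. Since $d$ is large, $d\ge cR$.

It follows that $\log d\ge\ell-C$ and $Y\le C\tau$. So the error in Lemma 6(i) is at most $C\tau\ell^{-1/2}$. Adding (26) and using (9), we get
$$E_\varepsilon(u)\ge N\gamma+\tau(1-C\ell^{-1/2})W(a/R)-C\tau\ell^{-1/2}.$$
Hence $W(a/R)\le C$, and (25) follows.

*The zeros.* Suppose that the last assertion fails for component $k$ along a sequence of solutions with $\varepsilon\to0$. Translate so that $a_k=0$. By Lemma 2, a subsequence of the monomers $A^k$ of $\tilde u$ converges to a minimizing monomer $A$.

By Lemma 4(i), eventually $D_k>0$ on $B_{2L_0}$. There Lemma 5 gives $|\tilde u|^2<N$ and $u_k=\tilde u_k=A_k^k$. Elliptic estimates improve the convergence to $u_k\to A_k$ in $C^1(\overline B_{L_0})$. By Lemma 4(iii), $u_k$ eventually has exactly one zero in $B_{L_0}$, and it is nondegenerate. There is no zero outside this disc, a contradiction. $\square$

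### 4.2 Stable and metastable molecules

*Proof of the Theorem.* We begin with (b). Choose
$$W_*<W_1<W_2<\inf_{\partial U}W.$$
Then $Z=\{z\in\overline U:W(z)\le W_2\}$ is a compact subset of $U$. Apply Proposition 7 to a minimizer of $W|_U$. Fix $K\ge K_0$ that bounds the Lipschitz constants of the resulting trial states.

Let $\mathcal C$ be the set of $K$-Lipschitz $N$-omers $u$ such that:

- $u=\Pi u$;
- $E_\varepsilon(u)\le N\gamma+\tau W_1$;
- there are zeros $a_k$ of $u_k$ with $a/R\in U$.

For small $\varepsilon$, the set $\mathcal C$ contains the trial state. By Proposition 8, $a/R\in Z$ for every member of $\mathcal C$.

Fix such an $\varepsilon$, and take a minimizing sequence $u^m$ in $\mathcal C$, translated so that $\sum_ka^m_k=0$. Along a subsequence, $a^m$ converges and $u^m\to u$ locally uniformly. Outside a fixed disc, every component has modulus at least $1/2$ and winding number one. Since $\int|n^m|^2\le C$, the limit $u$ is an $N$-omer. By (6), for large $L$,
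$$
E_\varepsilon(u^m)\ge\int_{B_L}e_\varepsilon(u^m)-2\pi\sum_jv_j^2\log L-CL^{-2}.
$$
Letting $m\to\infty$ and then $L\to\infty$ shows that $u\in\mathcal C$ and that $u$ minimizes $E_\varepsilon$ in $\mathcal C$.

To prove stability, let $u'$ be an $N$-omer with $\|u'-u\|_\infty\le1/4$ and $E_\varepsilon(u')\le E_\varepsilon(u)$. Put $u''=\mathcal Tu'$. Lemma 1 and (25) give $\|u''-\Pi u'\|_2^2\le C\tau$. Since $\Pi u=u$, we also have $|\Pi u'-u|\le1/3$. Applying (10) to the Lipschitz function $(|u''-u|-1/3)_+$, we find $|u''-u|<1/2$ for small $\varepsilon$.

So $u_k''$ has winding number one on $\partial B(a_k,L_0)$ and vanishes somewhere inside. As $L_0/R\to0$ and $Z$ is compact in $U$, it follows that $u''\in\mathcal C$. Therefore
$$E_\varepsilon(u)\le E_\varepsilon(u'')\le E_\varepsilon(u').$$
Thus $u$ is stable and solves the GP equations. Propositions 7 and 8 now give (5) and the assertion about the zeros.

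For (a), connectedness makes the sublevel sets of $W$ compact modulo translations. Take $U=\{W<W_*+2\}$ and $W_1=W_*+1$ in the construction above. If any $N$-omer $u'$ has $E_\varepsilon(u')\le E_\varepsilon(u)$, then (25) shows that $\mathcal Tu'\in\mathcal C$. Hence $u$ is a global minimizer.

By Lemma 1, every global minimizer is a fixed point of $\mathcal T$ and so is $K_0$-Lipschitz. It also solves the GP equations. Proposition 8 therefore applies to it, and together with Proposition 7 gives the remaining assertions. $\square$

Part (b) applies to every local minimum of $W$ that is strict modulo translations and rotations. One takes for $U$ a small neighborhood of its orbit.

### 4.3 Vortex dimers

For $w_{ij}>0$, the corresponding term of (4) is smallest at $|z_i-z_j|^4=4b/w_{ij}$. In the units of (1), this is the bond length
$$
d_{ij}=\frac{\hbar}{\sqrt m}\left[\frac{\tilde g}{(g-\tilde g)\,\mu\,\omega_{ij}}\right]^{1/4},\tag{27}
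$$
which does not depend on $N$. A dimer of least energy thus has size $d_{12}(1+o(1))$.

This size is of order $\varepsilon^{-1/4}$. It is much smaller than the width $\varepsilon^{-1/2}$ of a sine-Gordon wall [1]. At weak coupling, therefore, the binding force is harmonic, and no fully formed wall fits between the vortices. The repulsion collects its logarithm from the scales between $1$ and $R$, and the attraction from the scales between $R$ and $R^2$. The two logarithms agree to leading order, so none survives in (27).

For $\tilde g=g/2$ and $2\omega_{12}/\mu=0.01$, formula (27) gives $2.66$ in units of $\sqrt{2\hbar^2/m\mu}$. The numerical value reported in [10] is $2.8$. At the larger coupling $2\omega_{12}/\mu=0.1$ the two values are $1.50$ and $0.66$, and the asymptotic formula is no longer accurate.

### 4.4 Vortex trimers

For $N=3$, $W$ is a strictly convex function of the three squared distances. These range over a convex cone, a linear image of the positive semidefinite $2\times2$ Gram matrices. So for a connected Rabi graph the limiting shape is unique up to congruence.

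If the three lengths (27) are finite and satisfy the strict triangle inequalities, the limiting trimer is the triangle with these sides. Otherwise $W$ has no critical point inside the cone, and the limiting trimer is collinear. In particular, it is collinear whenever one Rabi coupling vanishes.

### 4.5 Vortex tetramers and $N$-omers

**Prescribed shapes.** Let $z^0_1,\dots,z^0_N$ be any distinct points, and choose
$$w_{ij}=4b\,|z^0_i-z^0_j|^{-4}.$$
Then $z^0$ minimizes every term of (4) separately. All minimizers of $W$ therefore have the same mutual distances as $z^0$. By part (a), the rescaled vortex positions of the molecules of least energy converge to $z^0$, up to congruence. Thus every planar pattern of $N$ distinct points is the limiting shape of an $N$-omer of least energy.

In the next two examples all edges have the same weight $w$. By rescaling $z$ and $W$ we may take $4b=w=1$. We use
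$$
|1+t|^{-2}=1-2\operatorname{Re}t+|t|^2+2\operatorname{Re}t^2+O(|t|^3).\tag{28}
$$

**Twist.** Let the Rabi graph be the cycle with edges $13,32,24,41$. Parametrize all configurations by three complex numbers $\alpha,\beta,y$:
$$
z_1-z_2=\alpha+y,\quad z_4-z_3=\alpha-y,\quad z_1-z_4=\beta+y,\quad z_2-z_3=\beta-y .
$$
Then $W$ is even in $y$. Put $P=|\alpha|^2$, $Q=|\beta|^2$ and $S=2\operatorname{Re}(\alpha\beta^*)$. At $y=0$,
$$
W=\frac2P+\frac2Q+\frac1{P+Q+S}+\frac1{P+Q-S}+2P+4Q .
$$
This function has positive definite Hessian in $(P,Q,S)$. Its minimum lies at
$$S=0,\qquad P^{-2}+(P+Q)^{-2}=1,\qquad Q^{-2}=1+P^{-2}.$$
The configuration is a rectangle in which the bonds $13$ and $24$ cross.

Take $\alpha$ real and $\beta$ imaginary. By (28), the terms quadratic in $y$ are
$$4P^{-2}(\operatorname{Re}y)^2+4(2+P^{-2})(\operatorname{Im}y)^2.$$
So the crossed rectangle is a strict local minimum modulo rigid motions. Its value exceeds $4+4\sqrt2$, while the best uncrossed square has $W=4\sqrt5<4+4\sqrt2$. Part (b) therefore gives a stable twisted tetramer that is not a global minimizer, as observed numerically in [4, 5].

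**Capture.** Let $N=5$, and let the Rabi graph be a four-cycle together with an isolated vertex. Fix the unbonded vortex at the origin. Write the other positions, in cyclic order, as
$$z_k=r\Big(i^k+\sum_{j=0}^3y_j\,i^{jk}\Big),\qquad k=0,\dots,3.$$
At $y=0$ we have $W=8r^2+13/(2r^2)$, and we choose $r^4=13/16$. The relative changes $t$ of the difference vectors are as follows.

| Pairs | $t$ | Repulsion $\times\,r^2$ | Spring $\times\,r^2$ |
|---|---|---|---|
| four spokes | $y_0i^{-k}+y_1+y_2i^k+(-1)^ky_3$ | $1$ | $0$ |
| four sides | $y_1+(1+i)i^ky_2+i(-1)^ky_3$ | $1/2$ | $13/8$ |
| two diagonals | $y_1+(-1)^ky_3$ | $1/4$ | $0$ |

By (28), the first variation vanishes. The quadratic part of $r^2W$ is
$$
4|y_0|^2+16\operatorname{Re}(y_0y_2)+21|y_2|^2+26(\operatorname{Re}y_1)^2+13|y_3|^2+5\operatorname{Re}y_3^2 .
$$
This is positive except in the rotation direction $\operatorname{Im}y_1$. By part (b), a square tetramer stably holds a fifth vortex that has no Rabi coupling to it.

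## 5 Conclusion

We have proved the following for the GP energy (1) with $0<\tilde g<g$ and weak Rabi couplings.

(1) For every $N$ and every connected Rabi graph, a vortex $N$-omer of least energy exists and has one vortex in each component.

(2) Its size scales as $\omega^{-1/4}$, and its limiting shape and leading interaction energy are determined by (4). Any shape can be obtained from an explicit choice of the couplings.

(3) Strict local minima of (4) give further stable molecules, including twisted tetramers and captured vortices.

Stability here is energetic. The threshold on the Rabi coupling comes from compactness and is not explicit. Shapes at stronger coupling and the rotating lattices of [5] are not covered by these results.
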